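\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{From convolution roots to differentiability of isotropic positive definite functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziegel proved that a continuous isotropic positive definite function on the $d$-dimensional sphere has a real isotropic convolution root, and that it has $[(d-1)/2]$ continuous derivatives on $(0,\pi)$. We show that the second theorem follows from the first by one integration by parts in the angle of a spherical triangle. Both theorems are proved directly from the definition of positive definiteness, without Schoenberg's expansion or special functions. A single explicit convolution shows that the order of differentiability is optimal in every dimension.
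\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge1$, let $\Sp^d$ be the unit sphere of $\R^{d+1}$, and write $\theta(u,v)=\arccos\langle u,v\rangle$ for its geodesic distance. We study the class $\Psi_d$ of continuous functions $\psi:[0,\pi]\to\R$ that satisfy $\psi(0)=1$ and
\begin{equation}\label{eq:pd}
\sum_{i,j=1}^n c_ic_j\,\psi(\theta(u_i,u_j))\ge0
\end{equation}
whenever $u_1,\dots,u_n\in\Sp^d$ and $c_1,\dots,c_n\in\R$.

Let $\mu$ be the uniform probability measure on $\Sp^d$. A measurable function $g:[0,\pi]\to\R$ is a \emph{real isotropic convolution root} of $\psi$ on $\Sp^d$ if $g(\theta(u,\cdot))$ is square-integrable and
\begin{equation}\label{eq:root}
\psi(\theta(u,v))=\int_{\Sp^d}g(\theta(u,w))\,g(\theta(w,v))\,d\mu(w)
\quad\text{for all $u,v\in\Sp^d$.}
\end{equation}
Using surface measure in place of $\mu$ only changes $g$ by a constant factor. The following two theorems are due to \citet{Ziegel2014}. The second had been conjectured by Gneiting, by analogy with a Euclidean result of \citet{Schoenberg1938}. Square brackets denote the integer part.

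\begin{thm}\label{thm:root}
Every $\psi\in\Psi_d$ has a real isotropic convolution root on $\Sp^d$.
\end{thm}

\begin{thm}\label{thm:diff}
Every $\psi\in\Psi_d$ is $[(d-1)/2]$ times continuously differentiable on $(0,\pi)$.
\end{thm}

The earlier proofs of Theorem \ref{thm:diff} known to us all rest on the Gegenbauer expansion of \citet{Schoenberg1942}. Ziegel differentiates its partial sums, sums by parts, and controls the result by relations between the coefficients in dimensions $d$ and $d+2$ and a lemma on almost monotone sequences. \citet{BarbosaMenegatto2015} extend this approach to two-point homogeneous spaces, and \citet{Dumas2024} obtains H\"older regularity from estimates for spherical functions. The simplest argument we know is contained in the proof of a more general theorem by \citet[Section 4]{TruebnerZiegel2017}. They iterate Ziegel's \emph{turning bands} relation between $\Psi_{d+2}$ and $\Psi_d$, which is derived from Schoenberg's theorem in both dimensions and a differential identity for Gegenbauer polynomials.

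We keep this iteration, but dispense with the harmonic analysis behind it. A convolution root $g$ on $\Sp^{d+2}$ is square-integrable with weight $(\sin a)^{d+1}$, so $g(a)\sin a$ is square-integrable with weight $(\sin a)^{d-1}$. It therefore defines a square-integrable radial \emph{vector field} on $\Sp^d$. In Section \ref{sec:diff1}, an integration by parts identifies the self-convolution of this field, up to a smooth positive factor, with the derivative of $(\sin\vartheta)^d\psi(\vartheta)$. This construction is the main new point of the paper. For Theorem \ref{thm:root} we adapt the square root argument that \citet{Godement1948} used on groups; see also \citet[Theorem 13.8.6]{Dixmier1977}. It is given in full in Section \ref{sec:root}. Beyond basic real analysis, the only result that our proofs quote is the existence of the square root of a nonnegative operator.

Theorem \ref{thm:diff} was shown to be optimal by \citet{Ziegel2014} for odd $d$ and by \citet{Ge2026} for even $d$. Both lift an example from dimension one or two by turning bands, and Ge's example is a Legendre series that is analysed through its Poisson integral. In Section \ref{sec:diff2} we treat all dimensions at once by estimating the volume of the intersection of two caps.

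\section{Isotropic functions and random triangles on spheres}\label{sec:prelim}

An orthogonal matrix $R\in O(d+1)$ acts on real functions $h\in L^2(\mu)$ and on vector fields $H\in L^2(\mu;\R^{d+1})$ by
\[
(R\cdot h)(w)=h(R^{-1}w),\qquad (R\cdot H)(w)=R\,H(R^{-1}w).
\]
Both actions preserve the scalar product $\langle\cdot,\cdot\rangle_{L^2}$. The maps $R\mapsto R\cdot h$ and $R\mapsto R\cdot H$ are continuous in $L^2$. This is clear for continuous $h$ and $H$, and follows in general by density. We call a family $(F_u)_{u\in\Sp^d}$ in either space \emph{equivariant} if $F_{Ru}=R\cdot F_u$ for all $R$ and $u$.

\begin{lem}\label{lem:gram}
If $(F_u)$ is equivariant and $\lVert F_u\rVert_{L^2}=1$, then there is $\varphi\in\Psi_d$ with $\langle F_u,F_v\rangle_{L^2}=\varphi(\theta(u,v))$ for all $u,v\in\Sp^d$.
\end{lem}
\begin{proof}
Fix $e\in\Sp^d$, and let $R_\vartheta$ be the rotation by $\vartheta$ in a fixed plane through $0$ and $e$. The function $\varphi(\vartheta)=\langle F_e,R_\vartheta\cdot F_e\rangle_{L^2}$ is continuous, and $\varphi(0)=1$. Any pair of points at distance $\vartheta$ is the image of $(e,R_\vartheta e)$ under an orthogonal map, which gives the formula. The sum in \eqref{eq:pd} for $\varphi$ equals $\lVert\sum_i c_iF_{u_i}\rVert_{L^2}^2\ge0$.
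\end{proof}

Let $U,V,W$ be independent uniform points on $\Sp^d$. We write $\E_d$ for the expectation, to record the dimension. In polar coordinates about $W$,
\[
U=W\cos A+\xi\sin A,\qquad V=W\cos B+\eta\sin B,
\]
where $A=\theta(U,W)$ and $B=\theta(V,W)$. Given $W$, the variables $A,B,\xi,\eta$ are independent, and $\xi,\eta$ are uniform on the unit sphere of the $d$-dimensional space $W^\perp$. Put $C=\theta(U,V)$ and $Z=\langle\xi,\eta\rangle$. Taking the scalar product gives the law of cosines,
\begin{equation}\label{eq:cos}
\cos C=\cos A\cos B+Z\sin A\sin B.
\end{equation}
Here $A,B,Z$ are independent. Each of the sides $A,B,C$ has density proportional to $(\sin a)^{d-1}$ on $(0,\pi)$. Thus, with $\kappa=\E_d[\sin^2A]>0$,
\begin{equation}\label{eq:side}
\E_{d+2}[h(A)]=\kappa^{-1}\,\E_d[h(A)\sin^2A]
\end{equation}
whenever either side is defined. The variable $Z$ is distributed as a coordinate of a uniform point on $\Sp^{d-1}$. It has density proportional to $(1-z^2)^{(d-3)/2}$ if $d\ge2$, it is uniform on $\{-1,1\}$ if $d=1$, and $\E_d[Z^2]=1/d$.

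\begin{lem}\label{lem:parts}
For $d\ge1$ and $h\in C^1[-1,1]$, we have $\E_{d+2}[h'(Z)]=d\,\E_d[Z\,h(Z)]$.
\end{lem}
\begin{proof}
Integration by parts gives
\[
\int_{-1}^1h'(z)(1-z^2)^{(d-1)/2}dz=
\begin{cases}
(d-1)\int_{-1}^1z\,h(z)(1-z^2)^{(d-3)/2}dz,&d\ge2,\\[2pt]
h(1)-h(-1),&d=1.
\end{cases}
\]
This is the claim up to a constant factor, which is found by taking $h(z)=z$.
\end{proof}

Lemma \ref{lem:parts} is an instance of the zero bias identity of \citet{GoldsteinReinert1997}.

\section{Convolution roots}\label{sec:root}

Recall that a bounded, self-adjoint, nonnegative operator $T$ on a real or complex Hilbert space has a bounded, self-adjoint, nonnegative square root, which commutes with every bounded operator that commutes with $T$ \citep[Section 104]{RieszNagy1955}.

\begin{proof}[Proof of Theorem \ref{thm:root}]
The operator
\[
(Th)(u)=\int_{\Sp^d}\psi(\theta(u,v))\,h(v)\,d\mu(v)
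\]
on the real space $L^2(\mu)$ is bounded and self-adjoint, and it commutes with the action of $O(d+1)$. It is nonnegative, since for continuous $h$ the number $\langle Th,h\rangle_{L^2}$ is a limit of Riemann sums of the form \eqref{eq:pd}. Let $S$ be its square root.

Let $h_u^n$ be the indicator of the cap with centre $u$ and radius $1/n$, divided by the measure of this cap. As $\psi$ is continuous,
\begin{equation}\label{eq:caps}
\langle Sh_u^n,Sh_v^m\rangle_{L^2}=\langle Th_u^n,h_v^m\rangle_{L^2}\longrightarrow\psi(\theta(u,v))
\quad\text{as $n,m\to\infty$.}
\end{equation}
Taking $u=v$, we see that $\lVert Sh_u^n-Sh_u^m\rVert_{L^2}^2\to1-2+1=0$. Hence $G_u=\lim_nSh_u^n$ exists in $L^2(\mu)$, and $\langle G_u,G_v\rangle_{L^2}=\psi(\theta(u,v))$ for all $u,v$ by \eqref{eq:caps}.

The family $(G_u)$ is equivariant because $S$ commutes with $O(d+1)$. In particular, for a fixed $e\in\Sp^d$, the function $G_e$ equals its average over the stabiliser of $e$. The orbits of the stabiliser are the level sets of $\theta(e,\cdot)$, so $G_e=g(\theta(e,\cdot))$ for a measurable $g:[0,\pi]\to\R$. By equivariance, $G_u=g(\theta(u,\cdot))$ for every $u$, and \eqref{eq:root} follows.
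\end{proof}

\begin{rem}
This is the root with nonnegative Gegenbauer coefficients that is singled out by \citet[Section 3]{Ziegel2014}. Indeed, for $h\in L^2(\mu)$, Lebesgue's differentiation theorem gives $\langle G_u,h\rangle_{L^2}=\lim_n\langle h_u^n,Sh\rangle_{L^2}=(Sh)(u)$ for almost all $u$, so $g(\theta(\cdot,\cdot))$ is the kernel of $S$. By the addition formula, its $n$th coefficient is a positive multiple of $\sum_j\langle SY_j,Y_j\rangle_{L^2}\ge0$, where $(Y_j)$ is an orthonormal basis of the real spherical harmonics of degree $n$. We do not use this fact.
\end{rem}

\section{Differentiability}

\subsection{Proof of Theorem \ref{thm:diff}}\label{sec:diff1}

Equation \eqref{eq:turn} below is the turning bands relation of \citet[Section 4.2]{Ziegel2014}. We obtain it, together with the existence of the derivative, from the convolution root.

\begin{prop}\label{prop:turn}
Let $d\ge1$ and $\psi\in\Psi_{d+2}$. Then $\psi$ is continuously differentiable on $(0,\pi)$, and there is $\varphi\in\Psi_d$ such that
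\begin{equation}\label{eq:turn}
\big((\sin\vartheta)^d\,\psi(\vartheta)\big)'=d\,(\sin\vartheta)^{d-1}\varphi(\vartheta),\quad\vartheta\in(0,\pi).
\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:root}, $\psi$ has a root $g$ on $\Sp^{d+2}$. Thus $\E_{d+2}[g(A)^2]=1$ and
\begin{equation}\label{eq:psi}
\psi(C)=\E_{d+2}[\,g(A)g(B)\mid U,V\,].
\end{equation}
On the smaller sphere $\Sp^d$, consider the equivariant family of vector fields
\[
F_u(w)=\kappa^{-1/2}\,g(\theta(u,w))\,\big(u-\langle u,w\rangle w\big).
\]
We have $F_U(W)=\kappa^{-1/2}g(A)(\sin A)\,\xi$, and hence $\lVert F_u\rVert_{L^2}=1$ by \eqref{eq:side}. Lemma \ref{lem:gram} provides $\varphi\in\Psi_d$ with
\begin{equation}\label{eq:phi}
\varphi(C)=\kappa^{-1}\,\E_d[\,g(A)g(B)\,Z\sin A\sin B\mid U,V\,].
\end{equation}

Let $\chi$ be smooth with compact support in $(-1,1)$. For $a,b\in(0,\pi)$, we apply Lemma \ref{lem:parts} to $h(z)=\chi(\cos a\cos b+z\sin a\sin b)$. By \eqref{eq:cos}, it yields
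\[
\E_{d+2}[\chi'(\cos C)\mid A=a,B=b]=\frac{d}{\sin a\sin b}\,\E_d[Z\chi(\cos C)\mid A=a,B=b].
\]
Multiply by $g(a)g(b)$, integrate against the law of $(A,B)$ in dimension $d+2$, and use \eqref{eq:side} for both $A$ and $B$ on the right. The result is
\[
\E_{d+2}[g(A)g(B)\,\chi'(\cos C)]=d\,\kappa^{-2}\,\E_d[g(A)g(B)\,Z\sin A\sin B\;\chi(\cos C)],
\]
where both expectations converge absolutely by the Cauchy--Schwarz inequality. By \eqref{eq:psi} and \eqref{eq:phi}, this means that
\[
\E_{d+2}[\psi(C)\,\chi'(\cos C)]=d\,\kappa^{-1}\,\E_d[\varphi(C)\,\chi(\cos C)].
\]
Since $C$ has the same law as $A$, we may use \eqref{eq:side} on the left. With $\zeta(\vartheta)=\chi(\cos\vartheta)$ we arrive at
\[
-\int_0^\pi(\sin\vartheta)^d\,\psi(\vartheta)\,\zeta'(\vartheta)\,d\vartheta
=d\int_0^\pi(\sin\vartheta)^{d-1}\varphi(\vartheta)\,\zeta(\vartheta)\,d\vartheta.
\]
Every smooth $\zeta$ with compact support in $(0,\pi)$ arises in this way, so \eqref{eq:turn} holds in the weak sense. A continuous function with a continuous weak derivative is continuously differentiable, which completes the proof.
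\end{proof}

Theorem \ref{thm:diff} now follows by induction from $d$ to $d+2$. For $d=1,2$ it only asserts continuity. If all members of $\Psi_d$ have $k$ continuous derivatives on $(0,\pi)$, then all members of $\Psi_{d+2}$ have $k+1$, by \eqref{eq:turn}. \qed

\begin{rem}
If one is prepared to quote Schoenberg's theorem and the theory of Gegenbauer polynomials, the turning bands iteration can instead be collapsed into one step. Let $P_{n,d}$ be the Gegenbauer polynomials for $\Sp^d$ with $P_{n,d}(1)=1$, so that $|P_{n,d}|\le1$ on $[-1,1]$. Schoenberg's theorem states that $\psi(\arccos x)=\sum_nb_nP_{n,d}(x)$ with $b_n\ge0$ and $\sum_nb_n=1$. Put $\omega_d(x)=(1-x^2)^{d/2-1}$, $k=[(d-1)/2]$ and $\ell=d-2k\ge1$. Rodrigues' formula and its $k$th derivative read
\[
\omega_dP_{n,d}=\frac{(-1)^n\,\omega_{d+2n}^{(n)}}{\prod_{j=0}^{n-1}(d+2j)},\qquad
(\omega_dP_{n,d})^{(k)}=\omega_\ell\,P_{n+k,\ell}\prod_{j=1}^k(2j-d).
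\]
The last expression is bounded on compact subsets of $(-1,1)$, uniformly in $n$, and the same applies with any smaller $k$. So $\sum_nb_n\omega_dP_{n,d}$ can be differentiated $k$ times term by term.
\end{rem}

\subsection{Optimality of Theorem \ref{thm:diff}}\label{sec:diff2}

Self-convolutions of indicators of caps are discussed by \citet[Section 3]{Ziegel2014}. We let the root blow up at the rim of the cap, and put
\[
g(a)=\begin{cases}(\cos a-1/2)^{-1/3},&0\le a<\pi/3,\\0,&\pi/3\le a\le\pi.\end{cases}
\]
This function is square-integrable. By Lemma \ref{lem:gram}, the right hand side of \eqref{eq:root} equals $\rho(\theta(u,v))$, where $\rho$ is a positive multiple of a member of $\Psi_d$.

\begin{prop}
For every $d\ge1$, the function $\rho$ has no derivative of order $m=[(d-1)/2]+1$ at $2\pi/3$.
\end{prop}
\begin{proof}
For $\vartheta\in[0,\pi]$ put $\varepsilon=\cos(\vartheta/2)-1/2$. Write points of $\Sp^d$ as $w=(x,y,z)\in\R\times\R\times\R^{d-1}$, and take $u,v=(\cos(\vartheta/2),\pm\sin(\vartheta/2),0)$. Then
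\[
\rho(\vartheta)=\int_L(p_+p_-)^{-1/3}\,d\mu,\qquad
p_\pm=\Big(\frac12+\varepsilon\Big)x-\frac12\pm y\sin\frac\vartheta2,
\]
where $L=\{p_+>0,\ p_->0\}$. Note that $p_++p_-\le2\varepsilon$. If $\vartheta\ge2\pi/3$, then $\varepsilon\le0$, so $L$ is empty and $\rho(\vartheta)=0$.

If $\vartheta<2\pi/3$, then $0<\varepsilon\le1/2$, and $p_+p_-\le\varepsilon^2$ on $L$. Moreover, $L$ contains every $w\in\Sp^d$ with $x>0$, $|y|\le\varepsilon/4$ and $\lVert z\rVert^2\le\varepsilon/4$. Indeed, such a point has $x\ge x^2\ge1-\varepsilon/2$, and hence $p_\pm\ge\varepsilon-\varepsilon/2-\varepsilon/4>0$. Projection onto the coordinates $(y,z)$ does not increase $d$-dimensional volume, so $\mu(L)\ge c\,\varepsilon^{(d+1)/2}$ with $c>0$ depending only on $d$. Therefore
\begin{equation}\label{eq:lower}
\rho(\vartheta)\ge c\,\varepsilon^{(d+1)/2-2/3}=c\,\varepsilon^{d/2-1/6}.
\end{equation}

Suppose that $\rho^{(m)}(2\pi/3)$ exists. As $\rho$ vanishes on $[2\pi/3,\pi]$, its derivatives of order at most $m$ vanish at $2\pi/3$. Taylor's formula then gives $\rho(\vartheta)=o((2\pi/3-\vartheta)^m)=o(\varepsilon^m)$ as $\vartheta\uparrow2\pi/3$. Since $m\ge d/2$, this contradicts \eqref{eq:lower}.
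\end{proof}

\end{document}
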